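\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\begin{document}
\title{Uniform and dimension-free bounds for designs on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gariboldi and Gigante proved that a compact connected oriented $d$-dimensional
Riemannian manifold $\M$ has $L$-designs with any number $N\ge C_{\M}L^d$ of
nodes. We remove the dependence of the constant on the global geometry. If
$\Ric\ge-(d-1)\kappa^2$ and $L\ge\kappa$, it suffices that every ball of radius
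$1/L$ have normalized measure at least $C_d/N$. If the injectivity radius is at
least $1/\kappa$ and $L\ge a_d\kappa$, it suffices that $N$ exceed an absolute
constant times Weyl's eigenvalue count. Both statements follow from a
dimension-free criterion that allows any set of eigenfunctions and prefixed
weights. Vector balancing takes the place of degree theory in the proof.
\end{abstract}
\maketitle

\section{Introduction}

Let $\M$ be a compact connected Riemannian manifold without boundary, of
dimension $d\ge2$ and not necessarily orientable. Write $\vol$ for its
Riemannian measure, $\mu=\vol/\vol(\M)$, and $B(x,r)$ for geodesic balls. Fix a
real orthonormal basis $\{\varphi_k\}$ of $L^2(\mu)$ with
$\Delta\varphi_k=\lambda_k^2\varphi_k$ and
$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, and let $\Pi_L$ be the span of the
$\varphi_k$ with $\lambda_k\le L$. Points $x_1,\dots,x_N$ form an $L$-design when
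\[
\frac1N\sum_{j=1}^NP(x_j)=\int_{\M}P\,d\mu\qquad(P\in\Pi_L),
\]
and $N(L)$ is the least size of such a design. We are interested in how $N(L)$
depends on the manifold. Fix $\kappa>0$ with
\[
\Ric\ge-(d-1)\kappa^2 .
\]
The constants $a_d,c_d,C_d$ depend only on $d$, and $C$ is absolute. Their values
may change between occurrences. We begin with a uniform lower bound.

\begin{proposition}\label{lower}
If $L\ge a_d\kappa$, then
$N(L)\ge c_d/\max_x\mu(B(x,1/L))$. In particular, $N(L)\ge c_d\vol(\M)L^d$.
\end{proposition}

\begin{proof}
Let $p_t$ be the heat kernel. Given an $L$-design, put
$\nu_k=N^{-1}\sum_j\varphi_k(x_j)$ and
\[
E(t)=\sum_ke^{-t\lambda_k^2}\nu_k^2=N^{-2}\sum_{i,j}p_t(x_i,x_j).
\]
Take $T=a_d^2/L^2\le\kappa^{-2}$. Since $\nu_k=0$ for $0<\lambda_k\le L$,
inequality \eqref{times} below gives
\[
E(T)\le1+e^{-a_d^2/2}E(T/2)\le1+C_de^{-a_d^2/2}E(T).
\]
Thus $E(T)\le2$ if $a_d$ is large. The terms with $i=j$ now give
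$2N\ge\min_xp_T(x,x)$, and we conclude by \eqref{bishop} and \eqref{gauss}.
\end{proof}

Bondarenko, Radchenko and Viazovska \cite{BRV} showed that the sphere has
$L$-designs of every size $N\ge C_dL^d$. Their method was extended to algebraic
manifolds by Etayo, Marzo and Ortega-Cerd\`a \cite{EMO}, and to oriented
Riemannian manifolds by Gariboldi and Gigante \cite{GG}, whose main theorem gives
designs of every size $N\ge C_{\M}L^d$. Prefixed weights are treated in
\cite{EEGGP}, and design curves, without orientability, in \cite{Eh}.

These proofs combine the Brouwer degree with $L^1$ Marcinkiewicz-Zygmund
inequalities. In \cite{GG} the inequalities are obtained by integrating kernels
of polynomial decay, so $C_{\M}$ depends on a polynomial bound for the volume of
balls at all scales. No such bound holds uniformly for hyperbolic manifolds of
growing injectivity radius. The dependence on $d$ is not tracked either.

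Our proof needs only Bochner's formula and the $L^2$ Bernstein inequality. Its
main ingredient is the theorem with which Guo, Fang and Lu proved the Koml\'os
conjecture. The form below follows from \cite[Corollary 2.3]{GFL} by a linear
change of variables and the inequality
$\int|\partial_v\rho|\le\mathcal I(v)^{1/2}$.

\begin{theorem}\label{gfl}
Let $\Omega\subset\R^n$ be bounded, open, convex and symmetric about $0$. Let
$\rho$ be a $\mathcal C^1$ probability density on $\R^n$, positive in $\Omega$
and zero outside, whose Fisher information
$\mathcal I(v)=\int_\Omega(\partial_v\rho)^2/\rho$ is finite. For any finite
family of vectors with $\mathcal I(v_i)\le1/9$ there are signs $\varepsilon_i$
such that $\sum_i\varepsilon_iv_i\in\Omega$.
\end{theorem}

We use it to balance vectors and matrices with the same signs. Here $\|A\|$ is
the operator norm and $\|A\|_1$ the trace norm.

\begin{theorem}\label{signs}
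Let $u_1,\dots,u_n\in\R^m$ have Euclidean norm at most $1$. Let $A_1,\dots,A_n$
be symmetric matrices with $\|A_i\|_1\le1$ and $\sum_iA_i^2\le I$. Then there are
signs $\varepsilon_i$ such that
\[
\Big\|\sum_i\varepsilon_iu_i\Big\|_\infty\le53,\qquad
\Big\|\sum_i\varepsilon_iA_i\Big\|\le53 .
\]
\end{theorem}

No novelty is claimed for Theorem \ref{signs}. Its second half is a
Kadison-Singer theorem \cite{MSS}, and the idea of applying Theorem \ref{gfl} to
a determinantal barrier is that of Akbas and Sra \cite{AS}; see also \cite{Er}.
We include a proof because we need this simultaneous form.

The first of our results is a criterion for exact cubature in which nothing
depends on the dimension or on the size of the bandwidth.

\begin{theorem}\label{criterion}
There is an absolute constant $C_0$ with the following property. Suppose that
$\Ric\ge-\Lambda^2$, let $S$ be a set of indices with $0<\lambda_k\le\Lambda$ for
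$k\in S$, and put
\[
\psi_k=\varphi_k/\lambda_k,\qquad
\varrho(x,y)^2=\Lambda^2\sum_{k\in S}(\psi_k(x)-\psi_k(y))^2 .
\]
Let $K>0$ be such that, for every $x\in\M$,
\begin{equation}\label{hyp}
\sum_{k\in S}|\nabla\psi_k(x)|^2\le K,\qquad
\mu\{y:\varrho(x,y)^2\le K\}\ge\frac1K .
\end{equation}
Then for all weights $0<w_j\le1/(C_0K)$ with $\sum_{j=1}^Nw_j=1$ there are
distinct points $x_1,\dots,x_N$ such that $\sum_jw_j\varphi_k(x_j)=0$ for every
$k\in S$.
\end{theorem}

Let $\omega_d$ be the volume of the Euclidean unit ball and let
\[
D_L=(2\pi)^{-d}\omega_d\vol(\M)L^d ,
\]
so that $\dim\Pi_L\sim D_L$ by Weyl's law. Our main result is the following.

\begin{theorem}\label{final}
There exists an $L$-design consisting of $N$ distinct points in each of these
cases:
\begin{enumerate}
\item[(i)] $L\ge\kappa$ and $N\ge C_d/\min_x\mu(B(x,1/L))$;
\item[(ii)] the injectivity radius is at least $1/\kappa$, $L\ge a_d\kappa$ and
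$N\ge CD_L$, where $C$ is an absolute constant.
\end{enumerate}
In both cases the equal weights may be replaced by any positive weights with sum
$1$, provided the reciprocal of the largest one satisfies the bound required of
$N$.
\end{theorem}

Part (i) contains the theorem of \cite{GG}. It involves neither the diameter nor
the injectivity radius, and it applies to every $L>0$ when $\Ric\ge0$. By
Proposition \ref{lower}, for $L\ge a_d\kappa$ it is sharp up to a dimensional
factor whenever the balls of radius $1/L$ have comparable volumes. For example,
$N(L)$ is comparable to $\vol(\M)L^d$, with constants depending only on $d$, for
all closed hyperbolic manifolds with injectivity radius at least $1$ and all
$L\ge a_d$. Part (ii) makes the constant independent of the dimension as well,
from a threshold on $L$ that is determined by the local geometry.

Theorem \ref{criterion} also applies to spectral windows. If
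$S=\{k:L-h\le\lambda_k\le L\}$ with $1\le h\le L/2$, the bounds of \cite{Ho,Xu}
for unit windows give $\sum_S\varphi_k^2\le C_{\M}hL^{d-1}$ and
$\sum_S|\nabla\varphi_k|^2\le C_{\M}hL^{d+1}$. Taking
$\Lambda=\max\{L,\sqrt d\,\kappa\}$, we see that every
$N\ge C_{\M}hL^{d-1}$ is admissible. For numerical integration we obtain a
uniform estimate.

\begin{corollary}\label{sobolev}
Let $\alpha>d/2$, $L\ge a_d\kappa$ and $N\ge C_d/\min_x\mu(B(x,1/L))$. There are
points $x_1,\dots,x_N$ such that, for all smooth $f$,
\[
\Big|\int_{\M}f\,d\mu-\frac1N\sum_{j=1}^Nf(x_j)\Big|
\le\beta L^{-\alpha}\|\Delta^{\alpha/2}f\|_{L^2(\mu)},
\]
where $\beta$ depends only on $d$ and $\alpha$.
\end{corollary}

We do not obtain the best constant. A count of parameters suggests that $C$ in
(ii) could be $1/d+o(1)$, which on the two-dimensional sphere is the conjecture
of Hardin and Sloane \cite{HS}. We do not prove this, and we do not improve the
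explicit constants known for that sphere \cite{XX,S2}. Nor do we close the gap
between Proposition \ref{lower} and (i) when balls of radius $1/L$ have very
different volumes.

\section{Preliminaries on Riemannian manifolds}

We collect the facts that will be used; see \cite{BGL,Ch} for background.
Bochner's formula reads
\begin{equation}\label{bochner}
-\tfrac12\Delta|\nabla f|^2=|\nabla^2f|^2-\langle\nabla f,\nabla\Delta f\rangle
+\Ric(\nabla f,\nabla f),
\end{equation}
where $|\nabla^2f|$ is the Hilbert-Schmidt norm. If $x$ has law $\mu$ and
$\omega$ is a standard Gaussian vector in $T_x\M$, then by Liouville's theorem
the law of $(x,\omega)$ is invariant under the geodesic flow.

For $0<r\le R\le1/\kappa$ the Bishop-Gromov inequality gives
\begin{equation}\label{bishop}
\mu(B(x,R))\le C_d(R/r)^d\mu(B(x,r)),\qquad\vol(B(x,R))\le C_dR^d .
\end{equation}
For $0<t\le\kappa^{-2}$ the kernel
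$p_t(x,y)=\sum_ke^{-t\lambda_k^2}\varphi_k(x)\varphi_k(y)$ satisfies the Li-Yau
bounds (see \cite{LY} and \cite[Theorem 1.2]{JLZ})
\begin{equation}\label{gauss}
\frac{c_d\,e^{-\dist(x,y)^2/3t}}{\mu(B(x,\sqrt t))}\le p_t(x,y)
\le\frac{C_d\,e^{-\dist(x,y)^2/5t}}{\mu(B(x,\sqrt t))}.
\end{equation}
Together with \eqref{bishop} they imply
\begin{equation}\label{times}
p_t\le C_d(T/t)^{d/2}p_T\qquad(0<2t\le T\le\kappa^{-2}).
\end{equation}
We also have the Bakry-\'Emery estimate
$|\nabla e^{-t\Delta}f|^2\le e^{2(d-1)\kappa^2t}e^{-t\Delta}|\nabla f|^2$. For
$L\ge\kappa$ and $P\in\Pi_L$, apply it with $t=L^{-2}$ to the function
$f\in\Pi_L$ with $e^{-t\Delta}f=P$. By \eqref{gauss},
\begin{equation}\label{gradient}
|\nabla P(x)|^2\le\frac{C_d}{\mu(B(x,1/L))}\int_{\M}|\nabla P|^2d\mu .
\end{equation}

The next lemma replaces the partition into regions of equal measure. As in
\cite{GL}, the mass is distributed along a spanning tree.

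\begin{lemma}\label{tree}
Let $\varrho$ be a continuous pseudometric on $\M$ that satisfies the second
condition in \eqref{hyp}. Let $\nu\ge\mu/16$ be a finite measure, and let
$0<w_j\le1/(16K)$ be finitely many numbers with sum $\nu(\M)$. Then
$\nu=\sum_jw_j\nu_j$, where each $\nu_j$ is a probability measure carried by a
set of $\varrho$-diameter at most $12\sqrt K$.
\end{lemma}

\begin{proof}
Put $r=\sqrt K$. Choose a maximal set of points $z$ with mutual
$\varrho$-distances greater than $2r$, and partition $\M$ into the corresponding
Voronoi cells $Q_z$. The cell $Q_z$ lies between the closed $\varrho$-balls of
radii $r$ and $2r$ about $z$, so $\nu(Q_z)\ge1/(16K)$ and there are finitely many
cells. Join $z$ and $z'$ if $\varrho(z,z')\le4r$. This graph is connected, because
the closed balls of radius $2r$ cover the connected space $\M$. Fix a rooted
spanning tree, and visit children before their parents.

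At a vertex $z$, form a pool consisting of $\nu|_{Q_z}$ and the measures handed
over by the children of $z$. If $z$ is not the root, pick unused weights one at a
time, stopping just before their sum exceeds the mass of the pool. This moment
does come, since the unused weights add up to all the mass not yet allotted,
including that of the root cell. The surplus $s$ is less than
$1/(16K)\le\nu(Q_z)$. Hand $s\,\nu|_{Q_z}/\nu(Q_z)$ to the parent, and for each
picked $j$ let $\nu_j$ be the rest of the pool, normalized. At the root, the mass
of the pool is the sum of the unused weights, and we pick them all. Each pool is
carried by a $\varrho$-ball of radius $6r$.
\end{proof}

\section{Estimates on signed sums}

In this section we prove Theorem \ref{signs}. Let $e_1,\dots,e_n$ be the standard
basis of $\R^n$ and form the block diagonal matrices
\[
B_i=\operatorname{diag}(A_i,\ e_ie_i^T,\ -A_i,\ -e_ie_i^T),
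\]
so that $\sum_iB_i^2\le I$ and $\|B_i\|_1\le4$. For $t\in[0,1]$ and $x\in\R^n$ put
$H=t\sum_ix_iB_i$. On the symmetric convex set $\Omega_t=\{x:\|H\|<1\}$ define
\[
R=(I-H)^{-1},\qquad U=3|x|^2-3\log\det(I-H),\qquad
\widetilde B_i=tR^{1/2}B_iR^{1/2}.
\]
The spectrum of $H$ is symmetric. Hence $U$ is even and tends to $+\infty$ at
$\partial\Omega_t$. Its second derivatives are
\begin{equation}\label{hessU}
U_{ij}=6\delta_{ij}+3\tr(\widetilde B_i\widetilde B_j).
\end{equation}
Let $\rho_t$ be the probability density proportional to $e^{-U}$ on $\Omega_t$
and zero elsewhere, and let $\E$ be the corresponding expectation. The
eigenvalues of $I-H$ lie in $(0,2)$. So the functions $e^{-U}R$ and
$e^{-U}\|R\|^2$, extended by zero, are continuous in $(t,x)$ and are
$O(e^{-3|x|^2})$.

\begin{lemma}\label{resolvent}
$\E R\le2I$ for every $t\in[0,1]$.
\end{lemma}

\begin{proof}
We use a Poincar\'e inequality with a matrix weight, of the type studied by Raufi
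\cite{Ra} and Cordero-Erausquin \cite{CE}. Fix $c>0$ and let $\Omega=\{U<c\}$, a
smooth, bounded, symmetric convex domain. Put $W=e^{-U}R$, and for vector valued
functions set
\[
\|F\|_W^2=\int_\Omega F^TWF,\qquad
\mathcal LF=W^{-1}\sum_i\partial_i(WF_i),\qquad F_i=\partial_iF .
\]
Let $F$ be smooth on $\overline\Omega$ with zero normal derivative. Since
$\partial_j(W^{-1}\partial_iW)=-U_{ij}I+t^2B_iRB_jR$, two integrations by parts
give
\begin{align*}
\|\mathcal LF\|_W^2={}&\sum_{i,j}\|F_{ij}\|_W^2
+\int_{\partial\Omega}\sum_{a,b}W_{ab}\,\mathrm{II}(\nabla F^a,\nabla F^b)\\
&+\int_\Omega\sum_{i,j}F_j^TW(U_{ij}I-t^2B_iRB_jR)F_i .
\end{align*}
Here $\mathrm{II}$ is the second fundamental form, which appears on
differentiating the boundary condition tangentially. By convexity the boundary
integral is nonnegative. Put $\widetilde F_i=R^{1/2}F_i$ and
$\Theta_{abc}=\sum_i(\widetilde B_i)_{ab}(\widetilde F_i)_c$. Then
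\[
\sum_{i,j}t^2F_j^TRB_iRB_jRF_i=\sum_{a,b,c}\Theta_{abc}\Theta_{acb}
\le\sum_{a,b,c}\Theta_{abc}^2
=\sum_{i,j}\tr(\widetilde B_i\widetilde B_j)\,\widetilde F_i^T\widetilde F_j .
\]
With \eqref{hessU} this yields $\|\mathcal LF\|_W^2\ge6\sum_i\|F_i\|_W^2$.

If $G$ is smooth and $\int_\Omega WG=0$, the Neumann problem $\mathcal LF=-G$ has
a smooth solution. We have $\|G\|_W^2=\sum_i\int_\Omega G_i^TWF_i$, so the
Cauchy-Schwarz inequality gives
\begin{equation}\label{poincare}
6\|G\|_W^2\le\sum_i\|G_i\|_W^2 .
\end{equation}
Let $\Gamma$ be the mean of $R$ under $\rho_t$ conditioned on $\Omega$. For a unit
vector $y$ take $G=(\Gamma^{-1}-R^{-1})y$. Then $\int_\Omega WG=0$ and
$G_i=tB_iy$. The mean of $R^{-1}$ is $I$ by symmetry, so the mean of $G^TRG$ is
$y^T(I-\Gamma^{-1})y$. By \eqref{poincare},
\[
6\,y^T(I-\Gamma^{-1})y\le\sum_iy^TB_i\Gamma B_iy\le\|\Gamma\|.
\]
Letting $c\to\infty$, we find that $g(t)=\|\E R\|$ satisfies $6(1-1/g)\le g$. This
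excludes the value $2$. Since $g$ is continuous and $g(0)=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signs}]
Take $t=1$. For a unit vector $y$ let $f=y^TRy$. For $\xi\in\R^n$, by
\eqref{hessU},
\[
|\partial_\xi f|^2\le f^2\tr\Big(\sum_i\xi_i\widetilde B_i\Big)^2
\le\frac{f^2}3\sum_{i,j}U_{ij}\xi_i\xi_j .
\]
The Brascamp-Lieb inequality
$\operatorname{Var}f\le\E\langle(\nabla^2U)^{-1}\nabla f,\nabla f\rangle$ of
\cite{BL} therefore gives $\operatorname{Var}f\le\E f^2/3$. Hence
$\E f^2\le\frac32(\E f)^2\le6$ by Lemma \ref{resolvent}. If
$B_i=\sum_ab_ay_ay_a^T$ is a spectral decomposition, the Hilbert-Schmidt norm of
$\widetilde B_i$ is at most $\sum_a|b_a|\,y_a^TRy_a$. Consequently
$\E\tr\widetilde B_i^2\le6\|B_i\|_1^2\le96$.

The set $\Omega_1$ is bounded, and $\rho_1$ is $\mathcal C^2$ on $\R^n$.
Integrating by parts, the Fisher information of $\rho_1$ in the direction $e_i$ is
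$\E U_{ii}\le294$. The density $\prod_k\cos^2(\pi z_k/2)$ on $(-1,1)^m$ has Fisher
information $\pi^2|u|^2$ in the direction $u$. For the product of the two
densities we get $\mathcal I(u_i,e_i)\le\pi^2+294<(53/3)^2$. Apply Theorem
\ref{gfl} to the set $(-1,1)^m\times\Omega_1$ and the vectors $(u_i,e_i)/53$.
\end{proof}

Theorem \ref{signs} applies to every subfamily. By the theorem of Lov\'asz,
Spencer and Vesztergombi \cite{LSV} on linear discrepancy, for any vectors with
$|u_i|\le1$ and any $\tau_i\in[-1,1]$ there are signs with
\begin{equation}\label{biased}
\Big\|\sum_i(\varepsilon_i-\tau_i)u_i\Big\|_\infty\le106 .
\end{equation}

\section{Proof of Theorem \ref{criterion}}

We start by representing each node by a probability measure, in such a way that
the cubature formula is exact. We then shrink these measures, first to short
geodesic arcs and then to points. Two families of nodes take turns in correcting
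each other's errors.

After scaling the metric we may assume that $\Lambda=1$. Let $V$ be the span of
$\{\psi_k\}_{k\in S}$ with the norm
\[
\|P\|^2=\int_{\M}|\nabla P|^2d\mu ,
\]
for which the $\psi_k$ are orthonormal. We identify quadratic forms on $V$ with
their matrices in this basis, and we regard measures as elements of $V^*$, with
dual norm $\|\cdot\|_*$. Thus $\mu=0$ in $V^*$, and
$\varrho(x,y)=\|\delta_x-\delta_y\|_*$.

Put $\ell=1/10$. For a smooth curve $\gamma:[0,\ell]\to\M$ and $f=P\circ\gamma$,
define
\[
X_\gamma(P)=f'(0)^2,\qquad Y_\gamma(P)=\ell\int_0^\ell f''(t)^2dt,\qquad
m_\gamma(P)=\min_t|f'(t)|.
\]
Since $|f'(t)-f'(0)|^2\le Y_\gamma(P)$,
\begin{equation}\label{XY}
m_\gamma^2\ge\tfrac12X_\gamma-Y_\gamma,\qquad
f'(t)^2\le2X_\gamma(P)+2Y_\gamma(P).
\end{equation}
Call $\gamma$ \emph{good} if $\tr(X_\gamma+Y_\gamma)\le100K$. Constant curves are
good, and every good curve satisfies
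\begin{equation}\label{speed}
|(P\circ\gamma)'(t)|\le\sqrt{200K}\,\|P\|.
\end{equation}
For an interval $I\subset[0,\ell]$, let $\sigma_{\gamma,I}$ be the image under
$\gamma$ of normalized Lebesgue measure on $I$. Write
$\sigma_\gamma=\sigma_{\gamma,[0,\ell]}$.

Given $x\in\M$, draw a standard Gaussian vector $\omega\in T_x\M$ and consider the
geodesic $t\mapsto\exp_x(t\omega)$. Keep it if it is good, and otherwise replace it
by the constant curve at $x$. Let $\pi_x$ be the law of the result, and let
$\pi=\int\pi_x\,d\mu(x)$.

\begin{lemma}\label{geodesics}
The means $\bar\sigma,\bar X,\bar Y$ of $\sigma_\gamma,X_\gamma,Y_\gamma$ under
$\pi$ satisfy
\[
\bar\sigma\le2\mu,\qquad\bar X\le I,\qquad\bar Y\le I,\qquad
\tfrac12\bar X-\bar Y\ge\tfrac13I .
\]
\end{lemma}

\begin{proof}
In this proof $\E$ refers to the random geodesic before the replacement. By
Liouville's theorem $\E\sigma_\gamma=\mu$, and the replacement adds at most $\mu$.
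So $\bar\sigma\le2\mu$.

Let $\|P\|=1$. Then $\int(\Delta P)^2d\mu\le1$, and integration of
\eqref{bochner} gives $\int|\nabla^2P|^2d\mu\le2$. For a symmetric form $H$, the
Gaussian mean of $H(\omega,\omega)^2$ is $2|H|^2+(\tr H)^2$. Using Liouville's
theorem again,
\[
\E X_\gamma(P)=1,\qquad\E Y_\gamma(P)\le5\ell^2 .
\]
This proves the upper bounds for $\bar X$ and $\bar Y$.

To estimate the contribution of the discarded geodesics, put $\phi=|\nabla P|$.
This function is Lipschitz and $|\nabla\phi|\le|\nabla^2P|$, so
$\int(\phi^2+|\nabla\phi|^2)d\mu\le3$. For $\psi=\psi_k$, formula \eqref{bochner}
and integration by parts give
\begin{align*}
\int\phi^2|\nabla^2\psi|^2&\le2\int\phi^2|\nabla\psi|^2
+2\int\phi|\nabla\phi||\nabla\psi||\nabla^2\psi|,\\
\int\phi^2(\Delta\psi)^2&\le\int\phi^2|\nabla\psi|^2
+2\int\phi|\nabla\phi||\nabla\psi||\Delta\psi| .
\end{align*}
By Young's inequality, each left side is at most
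$4\int(\phi^2+|\nabla\phi|^2)|\nabla\psi|^2$. Summing over $k$ and using
\eqref{hyp},
\[
\int\phi^2\sum_{k\in S}\big(2|\nabla^2\psi_k|^2+(\Delta\psi_k)^2\big)d\mu\le36K .
\]
If $l$ is a linear form and $q$ a quadratic form in a Gaussian vector,
hypercontractivity gives
$\E l^2q^2\le\|l\|_4^2\|q\|_4^2\le16\,\E l^2\,\E q^2$. Since
$m_\gamma(P)\le|f'(t)|$ for every $t$, invariance under the geodesic flow yields
\[
\E\,m_\gamma(P)^2\tr X_\gamma\le3K,\qquad
\E\,m_\gamma(P)^2\tr Y_\gamma\le16\cdot36\,\ell^2K\le6K .
\]
So the geodesics that are not good contribute at most $9/100$ to
$\E\,m_\gamma(P)^2$. By \eqref{XY} they contribute no more than that to
$\E(\frac12X_\gamma-Y_\gamma)(P)$. Therefore
$\frac12\bar X(P)-\bar Y(P)\ge\frac12-\frac1{20}-\frac9{100}>\frac13$.
\end{proof}

Let $I^-$ and $I^+$ be the two halves of $I$. For $\tau\in[-1,1]$, which we call
the \emph{tilt}, consider the probability measure
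\[
\sigma^\tau_{\gamma,I}=\sigma_{\gamma,I}+\tau\zeta_{\gamma,I},\qquad
\zeta_{\gamma,I}=\tfrac12(\sigma_{\gamma,I^+}-\sigma_{\gamma,I^-}).
\]
If $I$ has length $h$, then $\zeta_{\gamma,I}(P)$ is $h/4$ times an average of
$(P\circ\gamma)'$ over $I$. So for good $\gamma$,
\begin{equation}\label{zeta}
\tfrac h4\,m_\gamma(P)\le|\zeta_{\gamma,I}(P)|\le\tfrac h4\sqrt{200K}\,\|P\|.
\end{equation}
The following lemma cancels an error by changing tilts.

\begin{lemma}\label{correct}
Let $\gamma_1,\dots,\gamma_n$ be good curves, let $I_i$ be intervals of length
$h$, and let $p_i\ge p>0$. Assume that
\begin{equation}\label{frame}
\sum_ip_i\,m_{\gamma_i}(P)^2\ge\tfrac1{64}\|P\|^2\qquad(P\in V).
\end{equation}
Then there is a linear map $u:V^*\to\R^n$ such that
\[
\sum_ip_iu_i(s)\zeta_{\gamma_i,I_i}=s,\qquad
|u(s)|\le\frac{32\|s\|_*}{h\sqrt p},\qquad
\|u(s)\|_\infty\le\frac{C\sqrt K\|s\|_*}h .
\]
\end{lemma}

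\begin{proof}
Write $\zeta_i=\zeta_{\gamma_i,I_i}$ and $T(P,Q)=\sum_ip_i\zeta_i(P)\zeta_i(Q)$. By
\eqref{zeta} and \eqref{frame}, $T(P,P)\ge(h/32)^2\|P\|^2$. Define $P_s$ by
$T(P_s,\cdot)=s$ and put $u_i(s)=\zeta_i(P_s)$. Then
$\|P_s\|\le(32/h)^2\|s\|_*$ and
$p|u(s)|^2\le T(P_s,P_s)\le\|s\|_*\|P_s\|$. The last bound in the statement
follows from \eqref{zeta}.
\end{proof}

We now construct the nodes. Let $\theta\le1/48$ be a small absolute constant, and
put $C_0=1/\theta$ and $w=\theta/K$. Note that $K\ge1$ by \eqref{hyp}. The weights
are at most $w$, so they can be collected into bundles with total weights in
$[w,3w]$. Until the last step we treat each bundle as one node, and thus assume
that $w\le w_j\le3w$.

\smallskip
\emph{Step 1: an exact formula with random curves.} Split the indices into sets
$J_0,J_1,J_2$ so that the total weights $w(J_1)$ and $w(J_2)$ lie in
$[1/16,1/8]$. For $a=1,2$, Lemma \ref{tree} gives
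$w(J_a)\mu=\sum_{j\in J_a}w_j\nu_j$. Put $\pi_j=\int\pi_x\,d\nu_j(x)$ for these
$j$, so that $\sum_{j\in J_a}w_j\pi_j=w(J_a)\pi$. By Lemma \ref{geodesics}, the
measure
\[
\nu=\mu-(w(J_1)+w(J_2))\bar\sigma
\]
is at least $\mu/2$, and its mass is $w(J_0)$. Apply Lemma \ref{tree} again to
write $\nu=\sum_{j\in J_0}w_j\nu_j$. For $j\in J_0$, let $\pi_j$ be the law of the
constant curve at a point drawn from $\nu_j$. Then
\[
\sum_jw_j\int\sigma_\gamma\,d\pi_j(\gamma)=\mu .
\]
By \eqref{speed}, for each $j$ almost all the curves drawn from $\pi_j$ lie in one
set of $\varrho$-diameter at most $15\sqrt K$.

\smallskip
\emph{Step 2: selection of one curve for each node.} We work with a finite list of
such curves for each $j$. Every entry carries a tilt, and $\operatorname{av}_j$
denotes the average over the $j$th list. Put $Z_\gamma=X_\gamma\oplus Y_\gamma$,
$\bar Z=\bar X\oplus\bar Y$ and
\[
Z_a=\frac1{w(J_a)}\sum_{j\in J_a}w_j\operatorname{av}_jZ_\gamma\qquad(a=1,2).
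\]
We shall maintain the conditions
\begin{equation}\label{state}
\sum_jw_j\operatorname{av}_j\sigma^\tau_{\gamma,[0,\ell]}=0\ \text{ in }V^*,\qquad
\|Z_a-\bar Z\|\le\tfrac1{100},\qquad|\tau|\le\tfrac12 .
\end{equation}
By Lemma \ref{geodesics} and \eqref{XY}, the second condition implies $Z_a\le2I$
and
\begin{equation}\label{mz}
\sum_{j\in J_a}w_j\operatorname{av}_jm_\gamma(P)^2\ge\tfrac14w(J_a)\|P\|^2
\ge\tfrac1{64}\|P\|^2 .
\end{equation}
Thus Lemma \ref{correct} is available for the entries of either family $J_1,J_2$.

By the law of large numbers, for large $q_0$ there are lists of length $2^{q_0}$
such that $\|Z_a-\bar Z\|\le1/200$ and
$s=\sum_jw_j\operatorname{av}_j\sigma_\gamma$ is as small as we like in $V^*$. Give
the entries of $J_2$ the tilts $-u(s)$, and all other entries the tilt $0$. By the
last bound in Lemma \ref{correct}, we may assume that \eqref{state} holds with
$|\tau|\le1/4$.

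We now halve the lists repeatedly, as in the selection of frames in \cite{NOU}.
Suppose that they have length $2^q$ with $q\ge1$, and put
$\eta=(2^{-q}\theta)^{1/2}$. Arrange each list of $J_0\cup J_1$ in pairs. For the
$i$th pair $(\gamma,\tau),(\gamma',\tau')$, belonging to the $j$th list, let
\[
s_i=2^{-q}w_j\big(\sigma^\tau_{\gamma,[0,\ell]}-\sigma^{\tau'}_{\gamma',[0,\ell]}\big),
\qquad A_i=\frac{2^{-q}w_j}{w(J_1)}(Z_\gamma-Z_{\gamma'}).
\]
Note that $A_i=0$ when $j\in J_0$. Keep the first entry of the pair if
$\varepsilon_i=1$, and the second if $\varepsilon_i=-1$. The sum in \eqref{state}
then changes by $\sum_i\varepsilon_is_i$, and $Z_1$ changes by
$\sum_i\varepsilon_iA_i$.

We have $\|s_i\|_*\le45\cdot2^{-q}w\sqrt K$. Apply Lemma \ref{correct} to the
entries of $J_2$, with $p=2^{-q}w$ and $h=\ell$. It gives $|u(s_i)|\le C\eta$. Since
$\tr Z_\gamma\le100K$, we also have $\|A_i\|_1\le C\eta^2\le C\eta$. Moreover
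\[
(Z_\gamma-Z_{\gamma'})^2\le2Z_\gamma^2+2Z_{\gamma'}^2\le200K(Z_\gamma+Z_{\gamma'}),
\]
so that $\sum_iA_i^2\le C\eta^2Z_1\le C\eta^2I$. Theorem \ref{signs} provides
signs with
\[
\Big\|u\Big(\sum_i\varepsilon_is_i\Big)\Big\|_\infty\le C\eta,\qquad
\Big\|\sum_i\varepsilon_iA_i\Big\|\le C\eta .
\]
Subtracting $u(\sum_i\varepsilon_is_i)$ from the tilts of $J_2$ restores the
identity in \eqref{state}. Next halve the lists of $J_2$ in the same way,
correcting with the already halved lists of $J_1$.

All lists now have length $2^{q-1}$. The tilts and the matrices $Z_a$ have changed
by at most $C(2^{-q}\theta)^{1/2}$. The sum of these bounds over all $q$ is
$C\sqrt\theta$, which is less than $1/200$ for small $\theta$. Hence \eqref{state}
persists until each list consists of a single curve $\gamma_j$ with a tilt
$\tau_j$. For $j\in J_0$ this curve is a point $x_j$.

\smallskip
\emph{Step 3: from curves to points.} With $I_j=[0,\ell]$ we have
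\begin{equation}\label{exact}
\sum_{j\in J_0}w_j\delta_{x_j}+\sum_{j\in J_1\cup J_2}w_j\sigma^{\tau_j}_{\gamma_j,I_j}=0
\quad\text{in }V^* .
\end{equation}
The curves stay fixed from now on, so \eqref{mz} remains true. Suppose that
\eqref{exact} holds and that, for $\{a,b\}=\{1,2\}$,
\begin{itemize}
\item the intervals of $J_b$ have length $h$, and their tilts are in $[-1/2,1/2]$;
\item those of $J_a$ have a common length in $[h,2h]$, and their tilts are in
$[-1,1]$.
\end{itemize}
This is the case initially. For $j\in J_a$, replace
$\sigma^{\tau_j}_{\gamma_j,I_j}$ by $\sigma_{\gamma_j,I_j^\pm}$ according to a sign
$\varepsilon_j$. The left side of \eqref{exact} changes by
\[
s=\sum_{j\in J_a}(\varepsilon_j-\tau_j)s_j,\qquad s_j=w_j\zeta_{\gamma_j,I_j}.
\]
By \eqref{zeta}, $\|s_j\|_*\le Cwh\sqrt K$. Lemma \ref{correct}, applied to $J_b$
with $p=w$, gives $|u(s_j)|\le C\sqrt\theta$. By \eqref{biased} we can choose the
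signs so that $\|u(s)\|_\infty\le C\sqrt\theta\le1/2$. Subtract $u(s)$ from the tilts
of $J_b$. This restores \eqref{exact}, and these tilts remain in $[-1,1]$. The
intervals of $J_a$ have been halved and have tilt $0$. So the two conditions hold
again with $a$ and $b$ exchanged.

Repeating this indefinitely, each $I_j$ shrinks to a point $t_j$. Put
$x_j=\gamma_j(t_j)$. Passing to the limit in \eqref{exact} gives
$\sum_jw_jP(x_j)=0$ for all $P\in V$.

\smallskip
\emph{Step 4: distinct nodes.} By \eqref{mz},
$\sum_{j\in J_1}w_j(P\circ\gamma_j)'(t_j)^2\ge\|P\|^2/64$. By \eqref{speed}, each
term is at most $600\theta\|P\|^2$. For small $\theta$ the sum therefore stays
positive for $P\ne0$ after any two terms are deleted.

Now undo the bundling. We have shown that the differential of the map
$(x_j)\mapsto\sum_jw_j\delta_{x_j}\in V^*$ is onto even when any two nodes are held
fixed, and this is an open condition. If two nodes coincide, move one of them
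slightly, keep the other fixed, and restore exactness with the remaining nodes by
the implicit function theorem. A small enough move creates no new coincidence.
After finitely many moves the nodes are distinct. \qed

\section{Proof of Theorem \ref{final}}

We apply Theorem \ref{criterion} with $S=\{k:0<\lambda_k\le L\}$. Constants are
integrated exactly because the weights have sum $1$. With $V$ and $\|P\|$ defined
as above, for every unit tangent vector $e$ at $x$ we have
\begin{equation}\label{dual}
\sum_{k\in S}(\partial_e\psi_k)^2=\sup_{\|P\|=1}(\partial_eP)^2,\qquad
\varrho(x,y)=\Lambda\sup_{\|P\|=1}|P(x)-P(y)| .
\end{equation}

\begin{proof}[Proof of (i)]
Take $\Lambda=\sqrt d\,L$ and $v=\min_x\mu(B(x,1/L))$. Then $\Ric\ge-\Lambda^2$. By
\eqref{gradient} and \eqref{dual}, $\sum_S|\nabla\psi_k|^2\le C_d/v$, and
$\varrho(x,y)^2\le C_d/v$ whenever $\dist(x,y)\le1/L$. Thus \eqref{hyp} holds with
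$K=C_d/v$.
\end{proof}

\begin{proof}[Proof of (ii)]
Scale the metric so that $L=1$, and take $\Lambda=1$. Now $\kappa\le1/a_d$, so
$\Ric\ge-1$ if $a_d$ is large. Put $b=(2\pi)^{-d}\omega_d$ and
$r=2\pi\omega_d^{-2/d}$. Then $D_L=b\vol(\M)$ and $\omega_dr^d=1/b$. We claim that,
if $\kappa$ is small enough in terms of $d$, then
\begin{equation}\label{claim}
\vol(B(x,r))\ge\frac1{2b},\qquad(\partial_eP(x))^2\le\frac{2b}d,\qquad
(P(x)-P(y))^2\le13b
\end{equation}
for all $x$, all unit vectors $e$, all $y\in B(x,r)$, and all $P\in\Pi_1$ with
$\int|\nabla P|^2d\vol=1$. By \eqref{dual}, this gives \eqref{hyp} with $K=13D_L$,
and (ii) follows with $C=13C_0$.

Suppose that \eqref{claim} fails for a sequence $(\M_i,x_i,e_i,y_i,P_i)$ with
$\kappa_i\to0$. Anderson and Cheeger \cite{AC} bound the $\mathcal C^{\alpha}$
harmonic radius from below in terms of lower bounds for the Ricci curvature and
the injectivity radius. By their theorem there are harmonic charts centered at
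$x_i$ that exhaust $\R^d$, and in which the metrics converge to the Euclidean one
in $\mathcal C^{1/2}_{\mathrm{loc}}$. In particular the first inequality in
\eqref{claim} holds for large $i$.

For $n\ge0$ we have $\int|\nabla\Delta^nP_i|^2d\vol\le1$, and for $n\ge1$ also
$\int(\Delta^nP_i)^2d\vol\le1$. Subtract $P_i(x_i)$ from $P_i$. By
\eqref{gradient}, the functions $\Delta^nP_i$ are then locally bounded and
Lipschitz, uniformly in $i$. In harmonic coordinates the Laplacian has no first
order terms. So by the Schauder estimates, along a subsequence, every
$\Delta^nP_i$ converges in $\mathcal C^2_{\mathrm{loc}}$ to $\Delta^nP$, for a smooth
function $P$ on $\R^d$. We may also assume that $e_i\to e$ and $y_i\to y$, with
$|y|\le r$.

By Fatou's lemma, $\int_{\R^d}|\nabla\Delta^nP|^2\le1$ for every $n\ge0$. Hence the
Fourier transform of $\nabla P$ is supported in the unit ball. It is parallel to
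$\xi$ at almost every $\xi$. Fourier inversion and the Cauchy-Schwarz inequality
give
\begin{align*}
(\partial_eP(0))^2&\le(2\pi)^{-d}\int_{|\xi|\le1}\frac{(\xi\cdot e)^2}{|\xi|^2}\,d\xi=\frac bd,\\
(P(y)-P(0))^2&\le(2\pi)^{-d}\int_{|\xi|\le1}\frac{|e^{i\xi\cdot y}-1|^2}{|\xi|^2}\,d\xi .
\end{align*}
The last expression is at most $4bd/(d-2)\le12b$ if $d\ge3$, and at most
$r^2b=4b$ if $d=2$. So \eqref{claim} holds far enough along the subsequence, a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sobolev}]
Take an $L$-design given by (i), and define $\nu_k$, $E$ and $T$ as in the proof of
Proposition \ref{lower}. Since $E(T)\le2$, inequality \eqref{times} gives
\[
\sum_{\lambda_k\le2^iL}\nu_k^2\le e\,E(4^{-i}L^{-2})\le C_d2^{id}\qquad(i\ge1).
\]
Summing over dyadic ranges, we get
$\sum_{\lambda_k>L}\lambda_k^{-2\alpha}\nu_k^2\le\beta^2L^{-2\alpha}$, because
$2\alpha>d$. The error of integration is the absolute value of
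$\sum_{\lambda_k>L}\nu_k\int f\varphi_k\,d\mu$, and the Cauchy-Schwarz inequality
completes the proof.
\end{proof}

\end{document}
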